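\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\hg}{\widehat\gamma}

\title{Scaling limits of prudent walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We couple the kinetic prudent walk on the square or triangular lattice with a Brownian motion $W$ so that, almost surely and up to a random lattice symmetry, it stays within $O(\sqrt{t\log\log t})$ of $\int_0^{vt}(\ind{W_s\ge0}\vec e_1+\ind{W_s<0}\vec e_2)\,\mathrm ds$. This order is optimal. The speed $v$ is $\frac37$ on the square lattice and $\frac{19}{51}$ on the triangular lattice. In every dimension $d\ge2$, we also find the scaling limit of the prudent walk on $\bbZ^d$ that avoids its bounding box. It is given by the times spent in the $d$ faces by a Brownian motion on the boundary of an orthant.
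\end{abstract}

\maketitle

\section{Introduction and description of results}

A prudent walker never steps towards a site it has visited. The kinetic version of this model goes back to Turban and Debierre~\cite{TD}. Beffara, Friedli and Velenik~\cite{BFV} proved that on $\bbZ^2$ its first $t$ steps are described by the occupation times of a Brownian motion, with an error that is $o(t)$ in probability. They asked what happens on the triangular lattice and in higher dimensions. Here we obtain an almost sure approximation with the best possible order of error, solve the triangular case, and extend the limit theorem to all dimensions for the second of the two generalizations they proposed.

\medskip
Let $\vec e_1,\vec e_2$ be unit vectors at angle $\pi/2$ (square lattice) or $\pi/3$ (triangular lattice). The steps are $\pm\vec e_1,\pm\vec e_2$, together with $\pm\vec f$, $\vec f:=\vec e_1-\vec e_2$, in the triangular case. The prudent walk starts from $\gamma_0=0$. A step $\vec e$ is \emph{allowed} at time $t$ if the half-line $\{\gamma_t+k\vec e:k>0\}$ misses $\gamma_{[0,t]}:=\{\gamma_s:s\le t\}$, and $\gamma_{t+1}-\gamma_t$ is uniform among the allowed steps. A \emph{symmetry} is a linear isometry preserving the lattice.

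\begin{theorem}\label{thm:plane}
Let $v=3/7$ on the square lattice and $v=19/51$ on the triangular lattice. The prudent walk can be coupled with a standard Brownian motion $W$ and a uniformly distributed symmetry $G$, independent of $W$, so that the process
\begin{equation}\label{eq:Z}
Z_t:=G\int_0^{vt}\bigl(\ind{W_s\ge0}\vec e_1+\ind{W_s<0}\vec e_2\bigr)\,\mathrm ds
\end{equation}
satisfies
\[
0<\limsup_{t\to\infty}\frac{\|\gamma_t-Z_t\|_2}{\sqrt{t\log\log t}}<\infty\qquad\text{almost surely.}
\]
The lower bound holds under every coupling.
\end{theorem}

We record three consequences.
\begin{itemize}
\item On $\bbZ^2$, dividing by $t$ and rescaling $W$ gives \cite[Theorem~1.1]{BFV}.
\item In the norm whose unit ball is the convex hull of the steps, $\|\gamma_t\|=vt+O(\sqrt{t\log\log t})$ almost surely.
\item The triangular walk settles in one of six sectors of angle $\pi/3$, and $\gamma_t/t$ converges in law to $\frac{19}{51}G(A\vec e_1+(1-A)\vec e_2)$, where $A$ is arcsine distributed and independent of $G$.
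\end{itemize}

\medskip
We turn to $\bbZ^d$, with canonical basis $\vec e_1,\dots,\vec e_d$. Variant~(ii) of \cite[Section~5]{BFV} forbids the steps pointing at the bounding box. As the walker itself belongs to this box, a convention is needed, and we leave out the layer created last. Let $R_t^-$ be the bounding box of the path just before its most recent enlargement. The \emph{box-prudent walk} chooses uniformly among the steps whose half-line misses $R_t^-\cup\gamma_{[0,t]}$; its first step is uniform. For $d=2$ this is exactly the prudent walk (see Lemma~\ref{lem:rule}).

A \emph{run} is a path that chooses each step uniformly among $\vec e_d$ and those of $\pm\vec e_1,\dots,\pm\vec e_{d-1}$ that point at none of its earlier sites, and that stops after its first step $\vec e_d$. Let $1/v_d$ be its expected number of steps. Then $v_d\ge1/(2d-1)$ and $v_2=3/7$.

Let $\Sigma:=\{x\in[0,\infty)^d:\min_ix_i=0\}$. The set $\Sigma^\circ$ of its points with at most two zero coordinates is a flat manifold, since two faces can be unfolded along their common ridge. We show in Section~\ref{sec:high} that there is a unique law of a continuous process $X$ which starts from $0$, is invariant under permutations of the coordinates, and is a Brownian motion of $\Sigma^\circ$ from every positive time onwards.

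\begin{theorem}\label{thm:high}
Let $\gamma$ be the box-prudent walk on $\bbZ^d$, $d\ge2$. As $t\to\infty$, the process $(\frac1t\gamma_{\lfloor tu\rfloor})_{u\in[0,1]}$ converges in law, for the uniform topology, to
\[
u\mapsto\int_0^{v_du}\sum_{i=1}^d\varsigma_i\ind{X_s(i)=0}\,\vec e_i\,\mathrm ds,
\]
where $\varsigma$ is uniform on $\{-1,1\}^d$ and independent of $X$.
\end{theorem}

In particular the walk is ballistic in every dimension, with speed $v_d$ in $L^1$-norm. For $d=2$ the space $\Sigma$ is a line, and the limit is that of~\cite{BFV}. For $d=3$ it is a cone of total angle $3\pi/2$.

\medskip
Most work after~\cite{BFV} concerns the uniform measure on prudent paths, which behaves differently: it follows a diagonal on $\bbZ^2$~\cite{PST} and is diffusive in high dimension~\cite{HTT}. The triangular prudent walks counted in~\cite{BM} are also a different model. The kinetic triangular walk is the subject of a preprint of Rigas~\cite{Ri}. The main theorem stated there refers to a walk settling in a quadrant and to unspecified constants. It gives neither the speed nor a rate, and we do not use it.

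From~\cite{BFV} we take the idea of a corner process, its effective walk on $\bbZ^2$, the coupling by truncated pieces, and the use of superlinear growth to exclude crossings. The integral form of the limit is credited there to B.~T\'oth. The main new ingredients are exact martingales that locate the walker relative to the corner, and the treatment of ridges and crossings in higher dimensions. Throughout, $c$ and $C$ denote positive constants whose values may change.

\section{Walls and excursions}\label{sec:exc}

Until Section~\ref{sec:high} we work in the plane. Write a point as $x\vec e_1+y\vec e_2$ and put $z:=x+y$. The \emph{walls} are the linear forms $\pm x,\pm y$, together with $\pm z$ on the triangular lattice. A step changes each wall by $0$ or $\pm1$, and leaves exactly one pair of opposite walls unchanged. The \emph{gap} of a wall $h$ is $\max_{s\le t}h(\gamma_s)-h(\gamma_t)$, and its \emph{width} is the sum of the gaps of $h$ and $-h$. The gaps of $x,y,z$ are denoted by $a,b,g$. Note that $g\le a+b$.

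A step \emph{raises} $h$ if it increases the running maximum of $h$. If the $t$-th step raises some walls, let $F_t$ be the set of these walls. Otherwise let $F_t:=\{h\in F_{t-1}:h(\gamma_t)=h(\gamma_{t-1})\}$. The walls in $F_t$ are called \emph{active}.

\begin{lemma}\label{lem:rule}
For $t\ge1$ the set $F_t$ is not empty. A step $\vec e$ is allowed if and only if it does not reverse the previous step and $h(\vec e)\ge0$ for some $h\in F_t$.
\end{lemma}

\begin{proof}
Clearly $F_1\neq\varnothing$. Suppose $F_t\ne\varnothing$. An active wall $h$ has gap zero, and the visited sites on the line $\{h=h(\gamma_t)\}$ form a straight final piece of the path. The condition is therefore sufficient.

Now let $h(\vec e)<0$ for all $h\in F_t$, and let $\ell$ be the line through $\gamma_t$ parallel to $\vec e$. If $\ell$ missed $\gamma_{[0,t-1]}$, that path would lie strictly on one side of $\ell$. The $t$-th step would then have raised a wall vanishing on $\vec e$, which is excluded. So $\ell$ contains an earlier site. Since active walls are maximal at $\gamma_t$, this site lies in the direction $\vec e$, and $\vec e$ is forbidden. Finally, an allowed step either raises a wall or preserves an active one, so $F_{t+1}\ne\varnothing$.
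\end{proof}

Thus two non-parallel steps are always allowed, and a step just taken can be repeated. Whatever the past, a given width exceeds $K$ after $K+1$ more steps with probability at least $6^{-K-1}$. Hence
\begin{equation}\label{eq:widths}
\text{almost surely, all widths tend to infinity.}
\end{equation}

For a set $\calH$ of walls, the \emph{$\calH$-walk} is defined by the rule of Lemma~\ref{lem:rule}, ignoring all walls outside $\calH$. From a time at which $F_t\subset\calH$, the prudent walk moves as the $\calH$-walk up to and including the first step that raises another wall. The \emph{corner process} $\hg$ is the $\{x,y\}$-walk on the square lattice and the $\{x,y,z\}$-walk on the triangular lattice. It starts at $0$ with zero gaps, previous step $\vec e_1$, and active set $\{x\}$ or $\{x,z\}$ respectively.

\subsection{The effective chain}
Let $0=t_0<t_1<\cdots$ be the times at which $\hg$ raises a wall (square lattice) or two walls at once (triangular lattice). The pieces between these times are the \emph{excursions}. Let $\calF_n$ be the past at time $t_n$. At that time exactly one of $x,y$ is active, and we set
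\[
S_n:=b+1\ \text{ if $x$ is active},\qquad S_n:=-(a+1)\ \text{ if $y$ is active}.
\]
This number determines the gaps, the active set and the previous step. So $S$ is a Markov chain on $\bbZ\setminus\{0\}$, with $S_0=1$. Exchanging $x$ and $y$ changes its sign. Put $\vec e(s):=\ind{s\ge0}\vec e_1+\ind{s<0}\vec e_2$, and write $\Delta$ for the increment from $n$ to $n+1$.

\begin{proposition}\label{prop:chain}
Let $m=7/3$ on the square lattice and $m=51/5$ on the triangular lattice.
\begin{enumerate}
\item[(i)] $P(\Delta t_n>k\mid\calF_n)\le Ce^{-ck}$ and $|\Delta S_n|\le4\Delta t_n$.
\item[(ii)] $S$ is a martingale, and $P(\Delta S_n\ne0\mid\calF_n)\ge c$.
\item[(iii)] For some $\sigma>0$, up to errors bounded by $Ce^{-c|S_n|}$,
\[
E[\Delta t_n\mid\calF_n]=m,\quad E[\hg_{t_{n+1}}-\hg_{t_n}\mid\calF_n]=mv\,\vec e(S_n),\quad E[(\Delta S_n)^2\mid\calF_n]=\sigma^2.
\]
\item[(iv)] Almost surely, $S_n=1$ infinitely often.
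\end{enumerate}
\end{proposition}

A \emph{free excursion} is an excursion started with $x$ active and with the wall $y$ ignored. The triangular case rests on two computations.

\begin{lemma}\label{lem:free}
On the triangular lattice, the time needed by the $\{x,z\}$-walk to raise both walls at once, from any state with $a=g=0$, has exponential tails. A free excursion has mean duration $51/5$ and mean displacement $\frac{19}5\vec e_1$. Its $y$-displacement is symmetric and non-degenerate.
\end{lemma}

\begin{proof}
The reflection fixing $\vec e_1$ exchanges $x$ and $z$ and changes the sign of $y$. This gives the symmetry, and the excursion $(\vec e_2,\vec e_1)$ gives non-degeneracy.

Let $M$ be the sum of the running maxima of $x$ and $z$. When only one wall is active, let $\rho$ be the gap of the other. Let $\varepsilon=0$ if the last step raised a wall, and otherwise let $\varepsilon=\pm1$ be the change it made to $\rho$. Set
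\[
V:=18+7\rho+3\cdot\ind{\varepsilon=1}-4\cdot\ind{\varepsilon=-1},\qquad U:=M+7+2\rho+\varepsilon.
\]
When both walls are active, set $V:=0$ and $U:=M$. If only $z$ is active, the values $V',U'$ after the next step are as follows.
\[
\begin{array}{ll|rrrr}
&&\vec e_2&-\vec f&\vec e_1&\vec f\\ \hline
V'-(18+7\rho)&\rho\ge1&0&10&-7&-11\\
&\rho=0&0&10&-18&0\\ \hline
U'-(M+7+2\rho)&\rho\ge1&1&3&-1&-3\\
&\rho=0&1&3&-5&1
\end{array}
\]
All four steps are allowed if $\varepsilon=0$. The step $-\vec f$ is excluded if $\varepsilon=-1$. The step $\vec f$ is excluded if $\varepsilon=1$, and then $\rho\ge1$. In each case $V$ has drift $-2$ and $U$ has drift $0$. By reflection the same holds when only $x$ is active. As $V\ge0$ has bounded increments, Azuma's inequality gives the exponential tails.

Start a free excursion with $M=0$. After one step, $(V,U)$ equals $(0,2)$, $(18,8)$ or $(28,10)$, with probabilities $\frac15,\frac25,\frac25$. By optional stopping, the mean duration is $1+\frac25(9+14)=\frac{51}5$ and the mean final value of $x+z$ is $\frac15(2+16+20)=\frac{38}5$. By symmetry, $x$ and $z$ each have mean $\frac{19}5$.
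\end{proof}

For the triangular corner process, define at every time
\[
\Phi:=\begin{cases}
b-a+\ind{\text{last step }\vec f}-\ind{\text{last step }-\vec f}&\text{if }F=\{z\},\\
b+g+2+\ind{\text{last step }-\vec e_2}-\ind{\text{last step }\vec e_2}&\text{if }F=\{x\},\\
b+1&\text{if }F=\{x,z\}.
\end{cases}
\]
Extend this to $F=\{y\}$ and $F=\{y,z\}$ by requiring that exchanging $x$ and $y$ changes the sign of $\Phi$. The first line already has this property. Note that $\Phi_{t_n}=S_n$.

\begin{lemma}\label{lem:mart}
The process $\Phi$ is a martingale with increments bounded by $4$.
\end{lemma}

\begin{proof}
We claim that the value of $\Phi$ after one more step is given by the following table.
\[
\begin{array}{c|l|l}
F&\text{steps}&\text{respective new values}\\ \hline
\{z\}&\vec e_1,\ \vec e_2,\ \vec f,\ -\vec f&(b-a)+(1,-1,3,-3)\\
\{x\}&\vec f,\ \vec e_1,\ -\vec e_2,\ \vec e_2&(b+g+2)+(1,-1,3,-3)\\
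\{x,z\}&\vec e_1,\ \vec f,\ \vec e_2,\ -\vec e_2,\ -\vec f&(b+1)+(0,2,-2,4,-4)
\end{array}
\]
This follows by substitution when the step raises no inactive wall. The remaining cases are these.
\begin{itemize}
\item $F=\{z\}$, $a=0$. The steps $\vec e_1,\vec f$ lead to $\{x,z\},\{x\}$, with values $b+1,b+3$. The case $b=0$ is the mirror image.
\item $F=\{x\}$, $g=0$. (Here $g\le b$, so this covers $b=0$.) The step $\vec e_1$ leads to $\{x,z\}$, with value $b+1$. The step $\vec e_2$ leads to $\{z\}$ with value $b-1$ if $b>0$, and to $\{y,z\}$ with value $-1$ if $b=0$.
\item $F=\{x,z\}$, $b=0$. The steps $\vec e_2,-\vec f$ lead to $\{y,z\},\{y\}$, with values $-1,-3$.
\end{itemize}
All agree with the table. Each list of offsets has mean zero. In the first two rows, a previous step along the active wall excludes its reverse, which has offset $\mp3$. The mean offset is then $\pm1$, and this is the contribution of the indicators to $\Phi$.
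\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
We may assume $S_n=b+1>0$. On the square lattice a free excursion is a vertical segment of signed length $\xi$ followed by $\vec e_1$, with $P(\xi=k)=\frac132^{-|k|}$, as in~\cite{BFV}. Its mean duration is $7/3$ and its mean displacement is $\vec e_1$. If $\xi\le b$, then $S_{n+1}=S_n-\xi$. Otherwise the excursion stops on raising $y$, and $S_{n+1}=-1$. Since $E[b+1-\xi\mid\xi>b]=-1$, we get (i) and (ii).

On the triangular lattice, follow the $\{x,z\}$-walk until two walls are raised or $y$ alone is raised. This takes a time with exponential tails, by Lemma~\ref{lem:free}. In the second case $F=\{y\}$ and $b=g=0$, and we repeat the argument with $x$ and $y$ exchanged. Each repetition ends the excursion at its first step with probability $1/4$. This gives the tail bound in (i). Lemma~\ref{lem:mart} and optional stopping give the bound on $\Delta S_n$ and the martingale property. The excursion $(\vec f,\vec e_1)$ has $\Delta S_n=1$, which completes (ii).

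On both lattices, the excursion coincides with a free one unless the latter has more than $b$ steps. This proves (iii), with $\sigma^2$ the variance of the free $y$-displacement.

For (iv) we use Lamperti's argument~\cite{La}. By (i), (ii) and Taylor's formula, $|S_n|^{1/2}$ is a supermartingale outside a finite set. A non-negative supermartingale converges, whereas $S$ keeps moving, so this set is visited infinitely often. The state $1$ is accessible from every state: from $b+1$, taking $b+1$ steps $\vec e_2$ leads to $-1$, and symmetrically every negative state leads to $1$.
\end{proof}

\section{The scaling limit of the corner process}

Put $\phi(t):=\sqrt{t\log\log t}$.

\begin{theorem}\label{thm:corner}
The corner process can be coupled with a standard Brownian motion $W$ so that, almost surely,
\[
\hg_t=\int_0^{vt}\vec e(W_s)\,\mathrm ds+O(\phi(t)).
\]
Moreover, almost surely, $x(\hg_t)$ and $y(\hg_t)$ exceed $t^{2/3}$ for all large $t$, and the gaps satisfy $\limsup_t\max(a_t,b_t)/\phi(t)>0$.
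\end{theorem}

We use the following standard bound several times. If $(d_k)$ is adapted to a filtration $(\mathcal G_k)$ and $E[|d_k|^8\mid\mathcal G_{k-1}]\le C$, then
\begin{equation}\label{eq:LIL}
\sum_{k\le n}\bigl(d_k-E[d_k\mid\mathcal G_{k-1}]\bigr)=O(\phi(n))\qquad\text{almost surely.}
\end{equation}
Indeed, truncating $d_k$ at $k^{1/4}$ changes the sum by $O(1)$. After truncation, Freedman's inequality~\cite{Fr} bounds the probability that the sum exceeds $s$ in modulus by time $n$ by $2\exp(-cs^2/(n+n^{1/4}s))$. Borel--Cantelli along the powers of $2$ gives~\eqref{eq:LIL}.

The errors in Proposition~\ref{prop:chain}(iii) are controlled by a discrete form of Tanaka's formula.

\begin{lemma}\label{lem:local}
Almost surely, $\sum_{k<n}|S_k|^{-3}=O(\phi(n))$.
\end{lemma}

\begin{proof}
The function $q(s):=\sqrt{1+s^2}$ is $1$-Lipschitz, with $q''(s)=(1+s^2)^{-3/2}$. By Proposition~\ref{prop:chain}, $P(1\le|\Delta S_k|\le C\mid\calF_k)\ge c$. Convexity and the martingale property give $E[\Delta q(S_k)\mid\calF_k]\ge c|S_k|^{-3}$. By~\eqref{eq:LIL}, the sum of the left-hand sides over $k<n$ is $q(S_n)+O(\phi(n))$, and also $S_n=O(\phi(n))$.
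\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Let $\Gamma_n:=\sum_{k<n}\vec e(S_k)$. Proposition~\ref{prop:chain}, Lemma~\ref{lem:local} and~\eqref{eq:LIL} give
\begin{equation}\label{eq:disc}
t_n=mn+O(\phi(n)),\qquad\hg_{t_n}=mv\,\Gamma_n+O(\phi(n)).
\end{equation}
We apply Skorokhod's embedding to the successive increments of $S$ (see \cite[Theorem~A.1]{HH}). It provides a Brownian motion $B$ and stopping times $0=T_0\le T_1\le\cdots$ with $S_n=1+B_{T_n}$. Given the past $\mathcal G_n$ at time $T_n$, the variable $\Delta T_n$ has mean $E[(\Delta S_n)^2\mid S_n]$, and its $p$-th moment is at most $C_pE[|\Delta S_n|^{2p}\mid S_n]$, which is bounded. We then sample $\hg$ from its conditional law given $S$.

Let $A_k:=\int_{T_k}^{T_{k+1}}\vec e(B_s)\,\mathrm ds$. We have $A_k=\vec e(S_k)\Delta T_k$ unless $B$ moves by at least $|S_k|-1$ during this interval. That requires either $\Delta T_k>|S_k|$, or such a move within time $|S_k|$. Its conditional probability is thus at most $C|S_k|^{-6}$. By Cauchy--Schwarz,
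\[
E[A_k\mid\mathcal G_k]=\sigma^2\vec e(S_k)+O(|S_k|^{-3}).
\]
Using Lemma~\ref{lem:local} and~\eqref{eq:LIL} once more,
\begin{equation}\label{eq:cont}
T_n=\sigma^2n+O(\phi(n)),\qquad\int_0^{T_n}\vec e(B_s)\,\mathrm ds=\sigma^2\Gamma_n+O(\phi(n)).
\end{equation}
Set $\kappa:=\sigma^2/(mv)$ and $W_s:=B_{\kappa s}/\sqrt\kappa$. Comparing~\eqref{eq:disc} with~\eqref{eq:cont} proves the first claim at the times $t_n$. It extends to all $t$ because $\Delta t_n=O(\log n)$.

By the arcsine law, $W$ spends less than $2^{3k/4}$ units of time in a given half-line before time $2^k$ with probability at most $C2^{-k/8}$. Borel--Cantelli and the first claim give the second. Finally, $\max(a,b)=|S_n|-1$ at time $t_n$. Since $T_n/n\to\sigma^2$, we have $B_{T_n}-B_{\sigma^2n}=o(\phi(n))$, and the law of the iterated logarithm gives $\limsup|S_n|/\phi(n)=\sigma\sqrt2$.
\end{proof}

\section{Crossings and visits to the tips: Proof of Theorem~\ref{thm:plane}}

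We say that the prudent walk is at a \emph{tip} with orientation $G$ if $G^{-1}\gamma$ is in the initial state of the corner process: the same active set and previous step, and zero gaps for the walls of the corner process.

\begin{proposition}\label{prop:tips}
Almost surely, the prudent walk is at a tip infinitely often.
\end{proposition}

We first prove an overshoot estimate, which will serve again in Section~\ref{sec:high}.

\begin{lemma}\label{lem:over}
Let $(\xi_k,\lambda_k)$ be i.i.d., with $\xi_k$ integer, symmetric and non-degenerate, $|\xi_k|\le\lambda_k$, and $\lambda_k$ with exponential tails. For an integer $b\ge0$, let $Q_k:=b-\xi_1-\dots-\xi_k$ and $\eta:=\min\{k:Q_k<0\}$. Then
\[
\sup_{b\ge0}E\sum_{k=1}^\eta\lambda_k\ind{\lambda_k>Q_{k-1}}<\infty.
\]
\end{lemma}

\begin{proof}
From $j\ge0$, the walk $Q$ becomes negative before returning to $j$ with probability at least $c/(1+j)$, by gambler's ruin \cite[Theorem~5.1.7]{LL}. The expected number of visits to $j$ before $\eta$ is therefore at most $C(1+j)$. The expectation above is at most $\sum_jC(1+j)E[\lambda_1;\lambda_1>j]$.
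\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tips}]
By~\eqref{eq:widths}, inactive walls are raised infinitely often. On the square lattice each such step leads to a tip. On the triangular lattice we use the following fact and its images under symmetries:
\begin{equation}\label{eq:adjacent}
\text{if $z$ is active, a step $\vec f$ that raises $-y$ also raises $x$.}
\end{equation}
It holds because a point maximizing $z$ and $-y$ maximizes $x=z-y$.

Suppose that a step raises an inactive wall and no other wall. By Lemma~\ref{lem:rule} it runs along an active wall. Up to symmetry, $z$ is active and the step is $\vec f$. By~\eqref{eq:adjacent} it raises $x$, so that $a=g=0$. With probability $1/4$ the next step is $\vec e_1$, which raises two walls. Hence two walls are raised at once infinitely often.

Consider a stopping time at which this happens, say for $x$ and $z$. Let $b'$ denote the gap of $-y$. By~\eqref{eq:adjacent}, neither $-x$ nor $-z$ can be raised before one of $\pm y$ is. Until then, the walk performs i.i.d.\ free excursions. The one during which $y$ or $-y$ is first raised has a full length exceeding the value of $\min(b,b')$ at its start. Lemma~\ref{lem:over}, applied to both gaps, bounds the mean of this length by a constant. So, for some constant $K$, with probability at least $1/2$ the walk reaches a state with $F=\{x,z\}$ and $\min(b,b')<K$. If for instance $b<K$, then $b+1$ steps $\vec e_2$ lead to a tip.

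Given any past, a tip is therefore visited later with probability at least $c$. L\'evy's zero-one law concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take $(\hg,W)$ from Theorem~\ref{thm:corner}. By Proposition~\ref{prop:chain}(iv), the visits of $S$ to $1$ cut $\hg$ into finite i.i.d.\ pieces. We build $\gamma$ as follows. Run it with independent randomness until it is at a tip, with orientation $G_1$. Then copy the increments of $G_1\hg$ until $G_1^{-1}\gamma$ raises a wall ignored by the corner process; call this a crossing. Discard the rest of the current piece. Use independent randomness until the next tip, with orientation $G_2$, copy the increments of $G_2\hg$ from the next piece onwards, and so on. At the start of each attempt the unused pieces form a fresh corner process, so $\gamma$ is a prudent walk.

An attempt started when all widths are at least $K$ ends in a crossing only if one of the walls of the fresh corner process takes a value below $-K$. By Theorem~\ref{thm:corner}, the probability $p_K$ of this tends to $0$. By~\eqref{eq:widths}, the probability of infinitely many crossings is at most $p_K$ for every $K$, hence zero. If $G$ is the orientation of the last attempt, then $\gamma$ and $G\hg$ eventually differ by a fixed shift in time and space. Consequently
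\[
\sup_t\|\gamma_t-G\hg_t\|_2<\infty\qquad\text{almost surely.}
\]
Now replace $(\gamma,G)$ by $(G'\gamma,G'G)$, where $G'$ is an independent uniform symmetry. The law of $\gamma$ is unchanged, and $G$ becomes uniform and independent of $W$. The upper bound follows from Theorem~\ref{thm:corner}.

For the lower bound, fix a realization for which all the above holds. Let $Z^*$ be any path along which each wall is monotone. Every path of the form~\eqref{eq:Z} has this property. Suppose that $\gamma_t-Z^*_t=o(\phi(t))$. Both coordinates of $G^{-1}Z^*$ then tend to $+\infty$, so they are non-decreasing. It follows that the gaps $a_t,b_t$ of $\hg$ are $o(\phi(t))$, contrary to Theorem~\ref{thm:corner}. Almost every prudent path thus admits no such $Z^*$, which gives the lower bound for every coupling.
\end{proof}

\section{Higher dimensions: Proof of Theorem~\ref{thm:high}}\label{sec:high}

The walls are now the forms $\pm x_i$; gaps, widths and raising are defined as before. After raising a wall, the box-prudent walker is in a new hyperplane. The inward step is forbidden, the outward step is allowed, and the other steps are constrained only by the sites visited since entering the hyperplane. The walker therefore follows an independent run, suitably oriented, until the run ends or another wall is raised. The length $\lambda$ of a run has exponential tails. Its law is invariant under signed permutations of the $d-1$ transverse coordinates. In this section $\sigma^2>0$ denotes the variance of one transverse coordinate of its endpoint.

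\subsection{Brownian motion on the boundary of the orthant}
The sets $O_{ij}:=\{x\in\Sigma:x_k>0\text{ for all }k\ne i,j\}$ cover $\Sigma^\circ$. The charts
\[
\pi_{ij}:O_{ij}\to\bbR\times(0,\infty)^{d-2},\qquad\pi_{ij}(x):=\bigl(x_i-x_j,(x_k)_{k\ne i,j}\bigr),
\]
differ locally by signed permutations of the coordinates. They make $\Sigma^\circ$ a connected flat manifold. Its Brownian motion is obtained by reading a standard Brownian motion $B$ of $\bbR^{d-1}$ through the charts, changing chart whenever a new coordinate of $B$ vanishes. (For such constructions on Euclidean complexes, see~\cite{BK,Nye}.) Two coordinates of $B$ never vanish together, so the changes do not accumulate and the lifetime is infinite. Up to order, the coordinates of the process are $0,|B(1)|,\dots,|B(d-1)|$.

Call a continuous $\Sigma$-valued process $X$ a \emph{Brownian motion on $\Sigma$} if, for almost every $s>0$, we have $X_s\in\Sigma^\circ$ almost surely and, given $X_{[0,s]}$, the process $X_{s+\cdot}$ is the Brownian motion of $\Sigma^\circ$ started from $X_s$. The same then holds for every $s>0$.

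\begin{lemma}\label{lem:unique}
There is at most one permutation invariant law of a Brownian motion on $\Sigma$ with $X_0=0$.
\end{lemma}

\begin{proof}
Letting $s\downarrow0$ shows that the coordinates of $X_u$ are, up to order, distributed as $0,|B_u(1)|,\dots,|B_u(d-1)|$ with $B_0=0$. Permutation invariance then determines the law of $X_u$, and hence that of $X_{u+\cdot}$, for every $u>0$.
\end{proof}

Existence will come from the convergence proved below.

\subsection{The orthant process}
The \emph{orthant process} follows runs as above, with $x_1,\dots,x_d$ as its only walls. It starts just after a wall has been raised, with arbitrary gaps for the other walls. Let $0=t_0<t_1<\cdots$ be the times at which a wall is raised, $J_n$ the index of that wall, and $D_n\in\Sigma\cap\bbZ^d$ the vector of gaps at time $t_n$. Then $(J_n,D_n)$ is a Markov chain with $D_n(J_n)=0$. Put $H_n(i):=\#\{1\le l\le n:J_l=i\}$. For a set $I$ of indices, let $\Sigma_I$ be the analogue of $\Sigma$ in $\bbR^I$; it is a point if $|I|=1$.

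\begin{proposition}\label{prop:orthant}
Let $r\to\infty$ along a sequence, with initial states such that each $D_0(i)/r$ converges in $[0,\infty]$. Let $I$ be the set of indices with a finite limit. The processes
\[
X^r_u:=\bigl(D_{\lfloor r^2u\rfloor}(i)/(\sigma r)\bigr)_{i\in I}
\]
are tight for locally uniform convergence, and every limit point $X$ is a Brownian motion on $\Sigma_I$. Jointly with $X^r\to X$, and locally uniformly in $u$,
\begin{equation}\label{eq:occ}
\frac{H_{\lfloor r^2u\rfloor}(i)}{r^2}\to\int_0^u\ind{X_s(i)=0}\,\mathrm ds\quad(i\in I),\qquad\frac{t_{\lfloor r^2u\rfloor}}{r^2}\to\frac u{v_d}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $u$, on which constants may depend, and let $N:=\lfloor r^2u\rfloor$. Let $\lambda_{n+1}$ be the full length of the run started at $t_n$, and $\Lambda:=\max_{n\le N}\lambda_n$. Then $|\Delta D_n(k)|\le\lambda_{n+1}$ and $E\Lambda=O(\log r)$.

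\smallskip\noindent\emph{Step 1: tightness.}
If $J_n=k$, then $\Delta D_n(k)=0$. If $J_n\ne k$, then on the event $\lambda_{n+1}\le D_n(k)$, reflecting the $k$-th coordinate of the run changes the sign of $\Delta D_n(k)$. Hence
\begin{equation}\label{eq:drift}
\bigl|E[\Delta D_n(k)\mid J_n,D_n]\bigr|\le Ce^{-cD_n(k)}.
\end{equation}
Up to time $N$, the sum $M_n:=\sum_{l<n}\ind{D_l(k)\ge\sqrt r}\Delta D_l(k)$ thus differs by $o(1)$ from a martingale whose increments have bounded fourth moments. By Burkholder's inequality and Kolmogorov's criterion, $M_{\lfloor r^2\cdot\rfloor}/r$ is tight with continuous limits. Considering the first and last indices in $[l,n)$ at which $D(k)<\sqrt r$, if there are any, we get
\[
|D_n(k)-D_l(k)|\le\sqrt r+\Lambda+\max_{l\le p,p'\le n}|M_p-M_{p'}|.
\]
This proves tightness and the bound $E|D_N(k)-D_0(k)|\le Cr$. It also shows that $\min_{n\le N}D_n(k)/r\to\infty$ in probability for $k\notin I$.

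\smallskip\noindent\emph{Step 2: time spent near the ridges.}
We claim that for all $k$ and $\delta>0$,
\begin{equation}\label{eq:ridge}
\limsup_{r\to\infty}r^{-2}E\,\#\{n<N:J_n\ne k,\ D_n(k)\le\delta r\}\le C\delta.
\end{equation}
Let $L:=\lceil\delta r\rceil$, let $K$ be a large fixed integer, and define $q$ by $q(0)=q'(0)=0$ and $q''=2\cdot\mathbf 1_{[K,L+1]}$. The drift of $q(D_n(k))$ vanishes if $J_n=k$. Suppose $J_n\neq k$, and write $D:=D_n(k)$. For each $j\ge1$, a run made of $j$ steps $-\vec e_k$ and one outward step has probability at least $(2d)^{-j-1}$, and it increases $D$ by $j$.
\begin{itemize}
\item If $D\le K$, then $q$ cannot decrease, and $j=K+1$ shows that the drift is at least $(2d)^{-K-2}$.
\item If $K<D\le L$, then convexity, \eqref{eq:drift} and $j=1$ show that the drift is at least $(2d)^{-2}-CDe^{-cD}$. This exceeds a positive constant when $K$ is large.
\item If $D>L$, the drift is at least $-Ce^{-cL}$.
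\end{itemize}
Since $q$ is $2(L+1)$-Lipschitz, the expected sum of the drifts is at most $C(L+1)r$. This proves~\eqref{eq:ridge}.

Let $X$ be a limit point. By~\eqref{eq:ridge} and Fatou's lemma, $X$ spends zero time at points with two zero coordinates. Next, with $\chi_\delta(s):=(1-s/\delta)^+$,
\[
\bigl|\ind{J_n=i}-\chi_\delta(D_n(i)/r)\bigr|\le\ind{J_n\ne i,\ D_n(i)\le\delta r}.
\]
Summing over $n$, and letting $r\to\infty$ and then $\delta\to0$, gives the first limit in~\eqref{eq:occ}. Also $\Delta t_n\le\lambda_{n+1}$, with equality unless $\lambda_{n+1}>D_n(k)$ for some $k\ne J_n$. By~\eqref{eq:ridge}, $E[\lambda_1+\dots+\lambda_N-t_N]=o(r^2)$, and the law of large numbers gives the second limit. Both limits are locally uniform by monotonicity.

\smallskip\noindent\emph{Step 3: two walls.}
Fix distinct $i,j\in I$, suppose $J_0\in\{i,j\}$, and ignore all walls except $x_i,x_j$. For the other indices $k$, let $D_n(k)$ be $D_0(k)$ minus the displacement in coordinate $k$; it may be negative. Steps~1 and~2 apply unchanged to the coordinates $i$ and $j$. Put $Y_n:=D_n(i)-D_n(j)$.

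Suppose $J_0=j$ and $D_0(i)=b$. Let $\xi_l$ be the displacement of the $l$-th full run in coordinate $i$, for i.i.d.\ runs oriented along $\vec e_j$, and let $Q_l:=b-\xi_1-\dots-\xi_l$. Let $\tau$ be the index of the first run that raises $x_i$. Then $\tau\le\eta$, $\lambda_\tau>Q_{\tau-1}$ and $|Q_\tau|\le2\lambda_\tau$. By Lemma~\ref{lem:over},
\[
\psi(b):=b-E_b[Q_\tau]=b+O(1).
\]
Conditioning on the first run and using $E\xi_1=0$ gives $\psi(b)=E_b[\psi(Q_1);\tau>1]$. Define
\[
\Psi_n:=\psi(D_n(i))-\tfrac12\psi(0)\ \text{ if }J_n=j,\qquad\Psi_n:=\tfrac12\psi(0)-\psi(D_n(j))\ \text{ if }J_n=i.
\]
When $J$ changes from $j$ to $i$, both gaps vanish and $\Psi$ becomes $-\frac12\psi(0)$. The identity for $\psi$ and its mirror image therefore say that $\Psi$ is a martingale. Moreover $\Psi-Y$ is bounded.

For distinct $k,l\notin\{i,j\}$, reflecting coordinate $k$ of the run shows that $D(k)$, $\Psi D(k)$ and $D(k)D(l)$ are martingales. A run is interrupted only if $\lambda_{n+1}>|Y_n|$. Hence $Y_n^2$ and $D_n(k)^2$ have drift $\sigma^2+O(e^{-c|Y_n|})$, and by~\eqref{eq:ridge} these errors sum to $o(r^2)$ in $L^1$. The rescaled coordinates with indices in $I$ have bounded fourth moments, so the martingale relations pass to the limit. By L\'evy's characterization, $\pi_{ij}(X^r)$ converges to a standard Brownian motion for the two-wall process.

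\smallskip\noindent\emph{Step 4: identification.}
We return to the orthant process, with $|I|\ge2$. Suppose first that $X^r_0\to x\in O_{ij}$. The process agrees with the two-wall process as long as the other gaps exceed $\Lambda=o(r)$. By Step~3, it converges to the Brownian motion of $\Sigma_I^\circ$ up to the exit time of any ball around $x$ with closure in $O_{ij}$. Take as radius the smaller of $1$ and half the third smallest coordinate of $x$ (and $1$ if $|I|=2$). This radius is continuous in $x$, and the convergence holds for every sequence of initial states as above. By the strong Markov property, it extends to any fixed number of successive exit times. For the limit process these times tend to infinity, because it stays in a compact subset of $\Sigma_I^\circ$ on bounded time intervals. So $X^r$ converges to the Brownian motion of $\Sigma_I^\circ$.

For general initial states, Step~2 shows that $X_s\in\Sigma_I^\circ$ almost surely, for almost every $s$. It remains to apply the Markov property at time $\lfloor r^2s\rfloor$.
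\end{proof}

\begin{lemma}\label{lem:trial}
There are $p>0$ and $r_0$ such that, from any initial state with $D_0(i)=r\ge r_0$, with probability at least $p$ the wall $x_i$ is raised at least $r^{3/2}$ times before its gap reaches $2r$.
\end{lemma}

\begin{proof}
Otherwise the probability tends to $0$ along a sequence of states with $r\to\infty$. Along a subsequence, Proposition~\ref{prop:orthant} gives a limit $X$ with $i\in I$ and $\sigma X_0(i)=1$. For small $s$, with positive probability $\sigma X(i)<3/2$ on $[0,s]$. The open set $\{x\in\Sigma_I^\circ:\sigma x_i<3/2\}$ is connected and contains the open face on which only $x_i$ vanishes. With positive probability, $X_{s+\cdot}$ enters this face before leaving the set. So for some $u$, with positive probability,
\[
\max_{[0,u]}\sigma X(i)<3/2\qquad\text{and}\qquad\int_0^u\ind{X_s(i)=0}\,\mathrm ds>0.
\]
Gaps change by at most $\Lambda=o(r)$ during a run. By~\eqref{eq:occ}, the probabilities in question have a positive lower limit, a contradiction.
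\end{proof}

\subsection{Crossings}
For the box-prudent walk, the \emph{leading wall} in coordinate $i$ is the one of $\pm x_i$ raised most recently. A \emph{crossing} is a change of leading wall. Once every coordinate has a leading wall, the walk moves as a reflected copy of the orthant process until the next crossing. Property~\eqref{eq:widths} still holds, since the walker can always step outward and then go straight along any coordinate axis.

\begin{proposition}\label{prop:cross}
Almost surely, there are finitely many crossings.
\end{proposition}

\begin{proof}
Let $\theta$ be a stopping time at which a crossing occurs, in coordinate $i$ say, and all widths are at least a large number $K$. Let $\mathcal E$ be the event that coordinate $i$ crosses again, with fewer than $d$ crossings in between. We bound its conditional probability.

Let $\theta_j$ be the first time after $\theta$ at which the gap of the leading wall in coordinate $i$ equals $2^j$. Say that trial $j$ \emph{succeeds} if $\theta_j=\infty$, or if during $(\theta_j,\theta_{j+1}]$ a crossing occurs or the $i$-th width grows by at least $2^{3j/2}$. At time $\theta_j$, the walker steps outward with probability at least $1/(2d)$. This starts a new run without changing that gap. By Lemma~\ref{lem:trial}, if $2^j\ge r_0$, trial $j$ succeeds with probability at least $p':=p/(2d)$ given the past at $\theta_j$.

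On $\mathcal E$, let $w\ge K$ be the $i$-th width just before the next crossing in coordinate $i$, and define $k$ by $2^k\le w<2^{k+1}$. The gap equals $w$ at that moment, so the $\lfloor k/4\rfloor$ trials with $3k/4\le j<k$ are over. None of them succeeded through growth, since $2^{3j/2}\ge2^{k+1}$ when $k\ge8$. Fewer than $d$ of them contain a crossing. Hence the conditional probability of $\mathcal E$ is at most
\[
\epsilon_K:=\sum_{k\ge\lfloor\log_2K\rfloor}P\bigl(\mathrm{Bin}(\lfloor k/4\rfloor,p')<d\bigr),
\]
which tends to $0$ as $K\to\infty$.

Among $d+1$ consecutive crossings, two occur in the same coordinate. The probability of more than $d$ crossings after all widths have reached $K$ is therefore at most $d\epsilon_K$. Now use~\eqref{eq:widths} and let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Define $t_n,J_n,H_n,D_n$ for the box-prudent walk, using the gaps of the leading walls, with $D_n(i):=0$ while the $i$-th width is zero. Let $\varsigma_ix_i$ be the final leading walls. Reflecting a coordinate changes the corresponding sign and leaves $(t_n,J_n,D_n)_n$ unchanged. So $\varsigma$ is uniform and independent of this sequence.

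By Proposition~\ref{prop:cross}, the walk after time $t_n$ coincides forever with a reflected orthant process, outside an event of probability $\epsilon'_n\to0$. For fixed $n$, the initial state of that process does not depend on $r$. Conditionally on this state, Proposition~\ref{prop:orthant} applies with $I=\{1,\dots,d\}$ and $X_0=0$. It follows that the rescaled triple $(D,H,t)$ of the walk is tight. Each limit point is, for every $n$, within $\epsilon'_n$ in total variation of a triple as described in Proposition~\ref{prop:orthant}. That description is preserved under limits in total variation. So each limit point consists of a Brownian motion $X$ on $\Sigma$ started from $0$, together with the limits in~\eqref{eq:occ}. The law of $X$ inherits permutation invariance from the walk. This proves that the process of Lemma~\ref{lem:unique} exists, and that the whole family converges.

Finally, since there are finitely many crossings,
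\[
\varsigma_i\,x_i(\gamma_{t_n})=H_n(i)-D_n(i)+O(1)\qquad\text{almost surely.}
\]
Take $r=\sqrt t$. Then $\frac1t\gamma_{t_{\lfloor tu\rfloor}}$ converges to $\int_0^u\sum_i\varsigma_i\ind{X_s(i)=0}\vec e_i\,\mathrm ds$, while $t_{\lfloor tu\rfloor}/t\to u/v_d$, locally uniformly in $u$. As $\gamma$ makes unit steps, replacing $u$ by $v_du$ gives the theorem.
\end{proof}

\section{Concluding remarks}
Several questions are left open.
\begin{itemize}
\item Theorem~\ref{thm:plane} gives the order of the error. We do not know the smallest value of the upper limit that a coupling can achieve.
\item Theorem~\ref{thm:high} has no rate for $d\ge3$. A rate would require quantitative control of the walk near points where three faces meet. Our proof also does not cover the convention in which only the interior of the current box is avoided. The walker can then move along older faces, and the gaps at the times $t_n$ no longer form a Markov chain.
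\item For $d\ge3$, the walk that avoids only visited sites, variant~(i) of~\cite{BFV}, can enter its bounding box. The present methods say nothing about it.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BFV} V.~Beffara, S.~Friedli and Y.~Velenik. Scaling limit of the prudent walk. \emph{Electron. Commun. Probab.} 15 (2010), 44--58.
\bibitem{BM} M.~Bousquet-M\'elou. Families of prudent self-avoiding walks. \emph{J. Combin. Theory Ser. A} 117 (2010), 313--344.
\bibitem{BK} M.~Brin and Y.~Kifer. Brownian motion, harmonic functions and hyperbolicity for Euclidean complexes. \emph{Math. Z.} 237 (2001), 421--468.
\bibitem{Fr} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3 (1975), 100--118.
\bibitem{HH} P.~Hall and C.~C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{HTT} M.~Heydenreich, L.~Taggi and N.~Torri. Prudent walk in dimension six and higher. arXiv:2210.03174.
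\bibitem{La} J.~Lamperti. Criteria for the recurrence or transience of stochastic process.~I. \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.
\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{Nye} T.~M.~W. Nye. Convergence of random walks to Brownian motion on cubical complexes. arXiv:1508.02906.
\bibitem{PST} N.~P\'etr\'elis, R.~Sun and N.~Torri. Scaling limit of the uniform prudent walk. \emph{Electron. J. Probab.} 22 (2017), no.~66.
\bibitem{Ri} P.~Rigas. Scaling limit of the triangular kinetic prudent walk. arXiv:2312.16236.
\bibitem{TD} L.~Turban and J.-M. Debierre. Self-directed walk: a Monte Carlo study in two dimensions. \emph{J. Phys. A} 20 (1987), 679--686.
\end{thebibliography}

\end{document}
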